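\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\End}{End}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Minimal subfields in polynomial time]{Finding the minimal subfields of a number field in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1992, H.~W.~Lenstra asked whether all minimal subfields of a number field can be found in polynomial time. We prove that they can, by a deterministic algorithm that relies on no unproved hypothesis. The Galois group is never computed. Instead, we show that all maximal systems of imprimitivity of a transitive permutation group can be listed in polynomial time when nothing is known about the group except its orbits on $10$-tuples.
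\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, and all algorithms are deterministic.

Our starting point is the problem of finding the subfields of a number field $F$ of degree~$n$. The field is given by the minimal polynomial of a primitive element, and a subfield is given by a generator. There may be superpolynomially many subfields, so it is natural to concentrate on the two ends of the subfield lattice. The upper end has long been understood. Landau and Miller \cite{LM} constructed an unrefinable chain of subfields in polynomial time as part of their test for solvability by radicals, and all maximal subfields can be listed in polynomial time as well \cite[proof of Corollary~3.5]{Le}. About the lower end, Lenstra \cite[Section~2.9]{Le} raised two questions. Can all minimal subfields different from $\Q$ be found in polynomial time? Is their number bounded by a polynomial in~$n$?

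The second question is settled. The number of minimal subfields is $O(n^{3/2})$, by a theorem of Liebeck, Pyber and Shalev \cite{LPS} for normal extensions and by a theorem of Lucchini, Moscatiello and Spiga \cite{LMS} in general. As far as we know, the first question has remained open. The algorithm of van Hoeij, Kl\"uners and Novocin \cite{HKN} computes at most $n$ \emph{principal} subfields and obtains all the others as their intersections; see \cite{SH,EK} for later improvements. Its running time is polynomial in the size of the input and the total number of subfields. In the worst case this finds the minimal subfields in $n^{O(\log n)}$ steps.

To explain the difficulty, write $F=\Q(\alpha)$ and let $G$ be the Galois group acting on the set $\Omega$ of conjugates of~$\alpha$. The minimal subfields correspond to the maximal subgroups of $G$ containing $G_\alpha$, and hence to the maximal systems of imprimitivity of~$G$. No polynomial-time algorithm for computing $G$ is known \cite[Problem~3.1]{Le}. On the other hand, for fixed $k$ the orbits of $G$ on $\Omega^k$ can be found by factoring a resolvent. These orbits determine Wielandt's \emph{$k$-closure} $G^{(k)}$, the group of all permutations of $\Omega$ that preserve each of them \cite{Wi}. For $k\geq2$ the closure has the same systems of imprimitivity as~$G$.

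Ponomarenko, Skresanov and Vasil'ev \cite{PSV} showed how much structure survives the passage to the closure: if $k\geq4$ and $d\geq25$, then a group with no section $\alt(d)$ has a $k$-closure with no such section. Their method is to split a primitive group along product and tensor decompositions, to check that the orbits on tuples of the whole group control those of its components, and to treat the remaining groups by means of their socles and small bases. We follow them in studying a group through its orbits on tuples, and obtain a positive answer to Lenstra's first question.

\begin{theorem}\label{t:fields}
Given number fields $K\subseteq F$, one can list in polynomial time all fields $E$ that are minimal subject to $K\subsetneq E\subseteq F$.
\end{theorem}

This is a consequence of the following result on permutation groups.

\begin{theorem}\label{t:main}
Given the partition of $\Omega^{10}$ into the orbits of a transitive group $G\leq\sym(\Omega)$, one can list all maximal systems of imprimitivity of $G$ in time polynomial in~$|\Omega|$.
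\end{theorem}

We are not aware of an earlier polynomial-time algorithm even when generators of $G$ are available. In that situation the action on the cosets of a subgroup, and its orbits on $10$-tuples, are easy to compute, so Theorem~\ref{t:main} gives the next statement.

\begin{corollary}\label{c:groups}
Given generators of permutation groups $U\leq G$, one can list all maximal subgroups of $G$ containing $U$ in time polynomial in the size of the input and $|G:U|$. In particular, all maximal subgroups of a group given by its multiplication table can be listed in polynomial time.
\end{corollary}

The subgroups generated by $G_\alpha$ and boundedly many further elements are easy to enumerate. Two examples show why this is not enough.
\medskip

(i) Let $G$ be regular and elementary abelian of order $n=2^d$. Then $G$ has at least $2^{\lfloor d^2/4\rfloor}$ subgroups, and each of its $n-1$ maximal subgroups needs $d-1$ generators.
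\smallskip

(ii) Let $G=\alt(5)\wr C_2^d$ act regularly. The maximal subgroup $\alt(4)\wr C_2^d$ has trivial core and needs at least $d$ generators. Thus the problem does not disappear when the core is factored out.
\medskip

The proof of Theorem~\ref{t:main} goes as follows. Let $\Sigma$ be the unknown primitive quotient of~$\Omega$. We project the points of $\Omega$ to a suitable isotypic component of the permutation module and identify points with equal images. After this step the closure of $G$ acts faithfully on~$\Sigma$, and we work with the closure from then on. If $\Sigma$ is of product type, which for us includes the almost simple and twisted wreath types, then one coordinate of $\Sigma$ is singled out by the projection of a difference of two points, and $\Sigma$ is rebuilt from that coordinate. Otherwise the socle has a base of size at most~$3$. This lets us compute the socle explicitly, and the diagonal and affine types are then treated separately.

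Several ingredients are borrowed. Sorting maximal subgroups by the socle of the corresponding primitive group is the approach of \cite{LPS,LMS} and of practical algorithms such as \cite{CH}. The quotients in Subsection~\ref{ss:idem} are the kernels of characters of association schemes, cf.~\cite{Ha}. Finding complements by solving linear equations is standard when generators are known \cite{CNW}.

The results quoted from the literature are stated in Section~\ref{s:pre}, and Section~\ref{s:tools} contains the tools for constructing quotients. The two theorems are proved in Sections~\ref{s:proof} and~\ref{s:fields}. Section~\ref{s:end} gives further consequences and open questions.

\section{Preliminaries}\label{s:pre}

Groups act on the right. A \emph{congruence} on a $G$-set is a $G$-invariant equivalence relation, and the set of its classes is a \emph{quotient}. The fibers of an equivariant map $\pi$ are the classes of a congruence, which we call the congruence of~$\pi$. If $Z$ is a transitive $G$-set and $z\in Z$, then the congruences on $Z$ correspond to the subgroups $X$ with $G_z\leq X\leq G$, the class of $z$ being~$z^X$. A congruence is \emph{maximal} if its quotient has more than one point and is primitive. We repeatedly use the fact that an equivariant map defined on a primitive $G$-set is either constant or injective.

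A group $G\leq\sym(\Omega)$ is \emph{$k$-closed} if $G=G^{(k)}$. The group $G^{(k)}$ is $k$-closed and has the same orbits as $G$ on $\Omega^j$ for all $j\leq k$. These orbits are obtained from the orbits on $\Omega^k$ by deleting coordinates. More generally, if $Z\to Y$ is an equivariant surjection, then the orbits on $Y$ are the images of the orbits on~$Z$. In particular, the orbits on $\Omega^k$ give the orbits on $\Lambda^k$ for any known quotient $\Lambda$ of~$\Omega$. The next lemma is classical, cf.~\cite{At}.

\begin{lemma}\label{l:gen}
Let $Z$ be a transitive $G$-set, and let the orbits of $G$ on $Z^2$ be given. The following can be done in polynomial time.
\begin{enumerate}[{\rm(i)}]
\item Given $z\in D\subseteq Z$, find the congruence that corresponds to the subgroup $\langle g\in G\mid z^g\in D\rangle$.
\item Decide whether a given equivalence relation on $Z$ is a maximal congruence.
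\end{enumerate}
\end{lemma}
\begin{proof}
The congruence in (i) is the smallest one that has $D$ inside a single class. Its classes are the connected components of the graph formed by the orbits meeting $\{z\}\times D$. For (ii), check that the relation is a union of orbits, and apply (i) to the class of $z$ together with each further point.
\end{proof}

We use three known algorithms.

\begin{proposition}\label{p:alg}
The following problems are solvable in polynomial time.
\begin{enumerate}[{\rm(i)}]
\item {\em\cite{FR}} Given a basis of a semisimple algebra of rational matrices, find its primitive central idempotents.
\item {\em\cite{BL}} Given generators of a solvable permutation group on a colored set, find generators of its color-preserving subgroup.
\item {\em\cite{KL}} Given generators of a permutation group, find generators of its socle.
\end{enumerate}
\end{proposition}

The facts in the next statement depend on the classification of finite simple groups.

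\begin{proposition}\label{p:cfsg}
\begin{enumerate}[{\rm(i)}]
\item {\em\cite{AG,DL}} A simple group can be generated by two elements, and an almost simple group by three.
\item {\em\cite{BLS}} A maximal subgroup of an almost simple group can be generated by six elements.
\item {\em\cite{AG}} If $V$ is a faithful irreducible $\F_pM$-module for a group $M$, then $|H^1(M,V)|<|V|$.
\end{enumerate}
\end{proposition}

Let $Y$ be a $G$-set with a $G$-invariant partition. A \emph{transversal} is a subset of $Y$ that meets each part in exactly one point. The transversals again form a $G$-set. A \emph{strip} in a direct product of nonabelian simple groups is a full diagonal subgroup of the product of some of the factors, and these factors form its \emph{support}. A \emph{base} of a permutation group is a tuple of points with trivial stabilizer.

We need only the following coarse form of the O'Nan--Scott theorem; see \cite[Chapter~4]{DM} for the background.

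\begin{proposition}\label{p:types}
Let $G\leq\sym(\Sigma)$ be primitive, let $\sigma\in\Sigma$, and let $S$ be a minimal normal subgroup of~$G$. Then one of the following holds.
\begin{enumerate}
\item[{\rm(A)}] The group $S$ is elementary abelian and regular, $C_G(S)=S$, and $G_\sigma$ acts faithfully and irreducibly on~$S$.
\item[{\rm(D)}] The group $S$ is nonabelian, $C_G(S)=1$, and $S$ has a base in $\Sigma^3$. The group $S_\sigma$ is a direct product of strips whose supports partition the set of simple factors of $S$, and $G_\sigma$ permutes these strips transitively.
\item[{\rm(P)}] The $G$-set $\Sigma$ is isomorphic to the set of transversals of a transitive $G$-set $Y$ with an invariant partition $Y=\Delta_1\sqcup\dots\sqcup\Delta_l$, where $l\geq1$ and $|\Delta_1|>1$. Some subgroup $T_1\leq G$ is transitive on $\Delta_1$ and fixes all other points of~$Y$. The stabilizer of $\Delta_1$ induces on it a primitive group whose point stabilizers can be generated by six elements.
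\end{enumerate}
\end{proposition}
\begin{proof}
It is well known that (A) holds if $S$ is abelian. Let $S=T_1\times\dots\times T_l$ with $T_i$ nonabelian simple. As $G=G_\sigma S$, the group $G_\sigma$ permutes the $T_i$ transitively. It permutes the projections $R_i\leq T_i$ of $S_\sigma$ in the same way.

Suppose that $R_i=T_i$ for all $i$. By Scott's lemma \cite{Sc}, the group $S_\sigma$ is a product of strips whose supports partition the factors. They are permuted transitively by $G_\sigma$, and each support has at least two members because $S_\sigma\neq S$. If $C_G(S)$ were nontrivial, it would be transitive and $S$ would be regular; hence $C_G(S)=1$.

To find a base, choose one factor in each support, and choose $x,y$ in the product of the chosen factors so that their components generate each of these factors. Suppose that $s\in S_\sigma$ fixes $\sigma^x$. Then $s$ and $xsx^{-1}$ both lie in $S_\sigma$ and agree outside the chosen factors. An element of a strip is determined by any one of its components, so $xsx^{-1}=s$. If $s$ also fixes $\sigma^y$, then it centralizes the chosen factors, whence $s=1$. Thus $(\sigma,\sigma^x,\sigma^y)$ is a base of $S$, and (D) holds.

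Now suppose that $R_i<T_i$ for all $i$. The product $R=R_1\times\dots\times R_l$ is a proper subgroup of $S$ normalized by $G_\sigma$. By maximality of $G_\sigma$, either $R\leq G_\sigma$, or $G=G_\sigma R$ and $R$ is normal in $G$, hence trivial. In both cases $S_\sigma=R$. Let $\Delta_i$ be the set of orbits of $\prod_{j\neq i}T_j$ on~$\Sigma$, and let $Y$ be the disjoint union of the~$\Delta_i$. Since $S_\sigma=R$, the natural map $\Sigma\to\Delta_1\times\dots\times\Delta_l$ is a bijection. It identifies $\Sigma$ with the set of transversals of~$Y$, and $T_1$ acts as required.

Let $Q$ be the group induced on $\Delta_1$ by its stabilizer. The translates of a nontrivial congruence of $Q$ would define, coordinatewise, a nontrivial congruence on~$\Sigma$. Therefore $Q$ is primitive, and it has a simple normal subgroup $T\cong T_1$. If $C_Q(T)=1$, then $Q$ is almost simple and Proposition~\ref{p:cfsg}(ii) applies. Otherwise $T$ and $C_Q(T)$ are both regular. A point stabilizer of $Q$ then acts faithfully on $T$ and induces all inner automorphisms, so it is almost simple and Proposition~\ref{p:cfsg}(i) applies. Thus (P) holds.
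\end{proof}

\section{Constructing quotients}\label{s:tools}

In this section $G$ is transitive on a set $\Omega$ of size $n$, and $\alpha\in\Omega$ is fixed.

\subsection{Isotypic components}\label{ss:idem}

For a $G$-set $Z$, let $\Q Z$ be the right $\Q G$-module with basis~$Z$. By an \emph{idempotent} we always mean a primitive central idempotent $e$ of $\Q G$. It acts on every $\Q G$-module and commutes with every homomorphism of modules. The algebra $\Q Ge$ is simple, so it acts faithfully on every module that $e$ does not annihilate.

\begin{lemma}\label{l:idem}
At most $n$ idempotents act nontrivially on $\Q\Omega$. Their matrices can be computed in polynomial time from the orbits of $G$ on $\Omega^2$.
\end{lemma}
\begin{proof}
The adjacency matrices of the orbits on $\Omega^2$ form a basis of the semisimple algebra $\End_G(\Q\Omega)$. The primitive central idempotents of this algebra are the projections to the isotypic components of $\Q\Omega$, and these are the required matrices. Apply Proposition~\ref{p:alg}(i).
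\end{proof}

For an idempotent $e$, let $\Omega_e$ be the quotient of $\Omega$ by the congruence of the map $\omega\mapsto\omega e$. Let $G[e]\leq\sym(\Omega_e)$ be the $10$-closure of the group induced by $G$ on~$\Omega_e$.

\begin{proposition}\label{p:faithful}
Let $\pi\colon\Omega\to\Sigma$ be the quotient map of a maximal congruence. There is an idempotent $e$ such that $\pi$ factors through $\Omega_e$ and the group $G[e]$ acts faithfully and primitively on~$\Sigma$.
\end{proposition}
\begin{proof}
The idempotents sum to $1$, so for one of them, say $e$, the map $\sigma\mapsto\sigma e$ on $\Sigma$ is not constant. By primitivity it is injective. Extending $\pi$ linearly, we have $\pi(\omega e)=\pi(\omega)e$. Hence $\omega e=\omega'e$ implies $\pi(\omega)=\pi(\omega')$, that is, $\pi$ factors through $\Lambda=\Omega_e$. The group $G[e]$ has the same congruences on $\Lambda$ as $G$, so it acts primitively on~$\Sigma$.

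Sending the class $\lambda$ of $\omega$ to $\omega e$ defines a homomorphism $\Q\Lambda\to\Q\Omega$. It sends $\lambda e$ to $\omega e$ as well. Consequently, the vectors $\lambda e$, $\lambda\in\Lambda$, are pairwise distinct.

Let $\E$ be the image of $\Q G$ in $\End(\Q\Lambda)$. An element $g\in G[e]$ preserves the orbits of $G$ on $\Lambda^2$, so it commutes with $\End_G(\Q\Lambda)$. By the double centralizer theorem, $g\in\E$. Suppose that $g$ acts trivially on $\Sigma$. Then the element $e(g-1)$ of the simple algebra $\E e$ annihilates the quotient module $\Q\Sigma$ of $\Q\Lambda$, whereas $e$ does not. It follows that $e(g-1)=0$. Thus $\lambda^ge=\lambda e$ for every $\lambda\in\Lambda$, and $g=1$.
\end{proof}

\subsection{Transversals}

The orbits of $G$ on transversals are orbits on long tuples, and we do not know them. The next lemma shows that they are not needed.

\begin{lemma}\label{l:transv}
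Let $Y$ be a $G$-set with a given invariant partition that has at most $n$ transversals, and let the orbits of $G$ on $\Omega\times Y$ be given. In time polynomial in $n+|Y|$ one can find a list that contains the congruence of every equivariant map from $\Omega$ to the set of transversals.
\end{lemma}
\begin{proof}
For each transversal $\tau$, let $R_\tau\subseteq\Omega\times Y$ be the union of the orbits meeting $\{\alpha\}\times\tau$. Put on the list the congruence of the map
\[
\omega\mapsto\{y\in Y\mid(\omega,y)\in R_\tau\}.
\]
If $\pi$ is an equivariant map to the set of transversals and $\tau=\pi(\alpha)$, then $R_\tau=\{(\omega,y)\mid y\in\pi(\omega)\}$, so the displayed map is~$\pi$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

By a \emph{procedure} we mean an algorithm that receives the orbits on $\Omega^{10}$ of a transitive group and returns, in time polynomial in $n=|\Omega|$, a list of equivalence relations on~$\Omega$. The theorem reduces to the following statement.

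\begin{proposition}\label{p:key}
There is a procedure with the following property. If $G$ is $10$-closed and acts faithfully and primitively on a quotient $\Sigma$ of $\Omega$ with $|\Sigma|>1$, then the list contains the congruence of the quotient map $\pi\colon\Omega\to\Sigma$.
\end{proposition}

Indeed, let $G$ be any transitive group on $\Omega$. By Lemma~\ref{l:idem} we can compute all quotients $\Omega_e$ and the orbits of $G$ on $(\Omega_e)^{10}$, which are also the orbits of the $10$-closed group $G[e]$. Run the procedure on each $\Omega_e$ and pull the resulting relations back to~$\Omega$. By Proposition~\ref{p:faithful}, every maximal congruence is among them. The other relations are discarded by Lemma~\ref{l:gen}(ii).

It remains to prove Proposition~\ref{p:key}. Let $G$, $\Sigma$ and $\pi$ be as in its statement. Fix $\alpha\in\Omega$ and a minimal normal subgroup $S$ of $G$, and put $\sigma=\pi(\alpha)$. We give one procedure for each case of Proposition~\ref{p:types}, and all three are run on every input. A branch of the computation is abandoned whenever one of the size bounds or other tests stated below fails, so the running time is polynomial on all inputs.

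\subsection{The product type}

Suppose that case (P) holds, and identify $\Sigma$ with the set of transversals of~$Y$. Let $G_1$ be the stabilizer of $\Delta_1$, and let $C$ be the kernel of its action on $\Delta_1$. Let $\delta$ be the point of $\sigma$ in $\Delta_1$, and put $X=G_\delta$. Then $X$ is a maximal subgroup of $G_1$, and $X/C$ can be generated by six elements. The subgroup $C$ itself may need many generators. The point of the next lemma is that we can obtain all of it at once.

\begin{lemma}\label{l:vector}
There are an idempotent $e$ and a point $\beta\in\Omega$ such that the stabilizer of the vector $u=(\alpha-\beta)e\in\Q\Omega$ satisfies $C\leq G_u\leq X$.
\end{lemma}
\begin{proof}
Choose $e$ so that the map $\Delta_1\to\Q Y$, $\eta\mapsto\eta e$, is not constant. This map is $G_1$-equivariant, hence injective. Give $\Q Y$ the Euclidean norm for which $Y$ is an orthonormal basis. Choose $\delta'\in\Delta_1$ so that the vector
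\[
v=(\delta-\delta')e
\]
has the largest possible norm. Then $v\neq0$. Since $G_1$ is transitive on $\Delta_1$, we have
\begin{equation}\label{e:diam}
\|\eta e-\eta'e\|\leq\|v\|\qquad\text{for all }\eta,\eta'\in\Delta_1.
\end{equation}
Take $x\in T_1$ with $\delta^x=\delta'$, and put $\beta=\alpha^x$. The element $x$ preserves $\Delta_1$ and fixes all other points of $Y$, so
\begin{equation}\label{e:supp}
\Q Y(1-x)\subseteq\Q\Delta_1.
\end{equation}

Let $c\in C$. By \eqref{e:supp}, the element $e(1-x)(c-1)$ of $\Q Ge$ annihilates $\Q Y$. As $e$ does not annihilate $\Q Y$, this element is zero. Hence
\[
u(c-1)=\alpha e(1-x)(c-1)=0,
\]
which proves that $C\leq G_u$.

Now let $g\in G_u$. Consider the homomorphism $\Q\Omega\to\Q Y$ that sends $\omega$ to the sum of the points of the transversal $\pi(\omega)$. It sends $\alpha-\beta$ to $\delta-\delta'$, and so it sends $u$ to~$v$. Therefore $g$ fixes $v$. By \eqref{e:supp}, the nonzero vector $v=\delta e(1-x)$ lies in $\Q\Delta_1$, whence $g\in G_1$. Put $w=\delta e-\delta^ge$. Since $v=\delta^ge-(\delta')^ge$, we have
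\[
v+w=\delta e-(\delta')^ge\qquad\text{and}\qquad v-w=\delta^ge-\delta'e.
\]
By \eqref{e:diam}, both of these vectors have norm at most $\|v\|$. The parallelogram law now forces $w=0$. Thus $\delta^g=\delta$, that is, $g\in X$.
\end{proof}

Let $e$, $\beta$ and $u$ be as in the lemma, and let $Z\subseteq\Omega^2$ be the orbit of $z=(\alpha,\beta)$. Clearly $G_z\leq G_u$, and
\[
z^{G_u}=\{(\omega,\omega')\in Z\mid(\omega-\omega')e=u\},
\]
so this set can be computed from $e$ and $\beta$. By the lemma, there are $g_1,\dots,g_7\in G$ such that
\[
X=\langle G_u,g_1,\dots,g_6\rangle\qquad\text{and}\qquad G_1=\langle X,g_7\rangle.
\]
Given the seven points $z^{g_i}\in Z$, Lemma~\ref{l:gen}(i) yields the congruences on $Z$ that correspond to $X$ and $G_1$. This uses only the orbits on $\Omega^4$. The quotient by the first congruence is isomorphic to $Y$, and the second induces on it the partition into the sets~$\Delta_i$. The orbits on $\Omega\times Y$ are the images of those on $\Omega\times Z$, and the number of transversals is $|\Sigma|\leq n$. Hence the list given by Lemma~\ref{l:transv} contains the congruence of~$\pi$.

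The procedure carries out this construction for all choices of $e$, $\beta$ and seven points of~$Z$. There are at most $n^{16}$ choices.

\subsection{Computing the socle}

From now on, suppose that case (A) or (D) holds. Then $C_G(S)\leq S$, and $S$ has a base in $\Sigma^3$. Choosing preimages of its points, we obtain a base of $S$ in $\Omega^3$. In particular, $|S|\leq n^3$. The proof of the next lemma is the only place where we use that $G$ is closed.

\begin{lemma}\label{l:socle}
The elements of $S$, as permutations of $\Omega$, can be listed in polynomial time.
\end{lemma}
\begin{proof}
Let $t,t'\in\Omega^6$ lie in the same orbit of $G$, and put
\[
L=\langle g\in G\mid t^g=t\text{ or }t^g=t'\rangle.
\]
Join $z\in\Omega^2$ to $z'\in\Omega^2$ if the $G$-orbit of $(t,z)\in\Omega^8$ contains $(t,z')$ or $(t',z')$. The connected components of this graph are the orbits of $L$ on $\Omega^2$, so these orbits can be computed.

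For an orbit $O$ of $L$ on $\Omega$, let $C_O$ be the centralizer in $\sym(O)$ of the group induced by~$L$. It consists of the permutations whose graphs are orbits of $L$ on $O^2$. Hence we can list its elements and find its center. Put
\[
A(t,t')=\prod_O Z(C_O)\leq\sym(\Omega).
\]
This group is abelian. Since $G$ is $10$-closed, $A(t,t')\cap G$ is the subgroup of $A(t,t')$ that preserves the given partition of $\Omega^{10}$. It can be computed by Proposition~\ref{p:alg}(ii). Let $H$ be the group generated by these intersections for all pairs $(t,t')$. For $g\in G$ we have $A(t,t')^g=A(t^g,(t')^g)$, so $H$ is a normal subgroup of~$G$.

We claim that $S\leq H$. Let $b\in\Omega^3$ be a base of $S$, let $s\in S$, and take $t=(b,b^s)$ and $t'=t^s$. If $g\in G_t$, then the element $g^{-1}sg$ of $S$ maps $b$ to $b^s$, and so it equals~$s$. Thus $s$ is central in $L=\langle G_t,s\rangle$. The restriction of $s$ to an orbit $O$ therefore lies in $C_O$, and it commutes with $C_O$ because $s\in L$. Hence $s\in A(t,t')\cap G$, proving the claim.

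A minimal normal subgroup of $H$ not contained in $S$ would centralize $S$, contrary to $C_G(S)\leq S$. So $\soc(H)$ is a nontrivial normal subgroup of $G$ contained in $S$, and hence $\soc(H)=S$. Apply Proposition~\ref{p:alg}(iii).
\end{proof}

On an arbitrary input, the two remaining procedures compute $\soc(H)$ as above, and they continue only if this group has a base in~$\Omega^3$.

The group $G$ acts on $S$ by conjugation. The tuples $(b,b^s,b^{s'},\omega)$, where $b\in\Omega^3$ is a base of $S$, $s,s'\in S$ and $\omega\in\Omega$, form an invariant subset of $\Omega^{10}$. Sending such a tuple to $(s,s',\omega)$ is a well-defined equivariant surjection. Thus we know the orbits of $G$ on $S\times S\times\Omega$.

\subsection{The diagonal type}

Suppose that case (D) holds. Write $S_\sigma=D_1\times\dots\times D_m$, where the $D_j$ are the strips. Let $Y$ be the set of $G$-conjugates of $D_1$, and put two members of $Y$ in the same part if they have the same normal closure in~$S$. Since $G=G_\sigma S$ and $G_\sigma$ permutes the strips transitively, the parts of $Y$ are the $S$-conjugacy classes of $D_1,\dots,D_m$. The supports of the strips are disjoint, so $S$ is transitive on the transversals of~$Y$.

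Send each $\rho\in\Sigma$ to the set of strips of $S_\rho$. This is an equivariant map from $\Sigma$ onto the set of transversals. It is not constant, because the nontrivial group $S_\sigma$ is not normal in~$G$. Hence it is a bijection.

By Proposition~\ref{p:cfsg}(i), we have $D_1=\langle s,s'\rangle$ for some $s,s'\in S$. The set $Y$ is the image of the $G$-orbit of $(s,s')$ under the map $(a,a')\mapsto\langle a,a'\rangle$. So, given $s$ and $s'$, we can compute $Y$, its partition, and the orbits of $G$ on $\Omega\times Y$. There are $|\Sigma|\leq n$ transversals, and the list given by Lemma~\ref{l:transv} contains the congruence of~$\pi$. The procedure does this for each of the at most $n^6$ pairs $(s,s')$.

\subsection{The affine type}

Suppose that case (A) holds. We write $V=S$ additively, as a vector space over~$\F_p$. The group $V$ is regular on $\Sigma$ and therefore semiregular on~$\Omega$; the procedure tests that it is elementary abelian and semiregular. The map $(\omega,\omega',\omega^v)\mapsto(\omega,\omega',v)$ then gives the orbits of $G$ on $\Omega^2\times V$.

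For a map $\varphi\colon\Omega\to V$ and a pair $z=(\omega,\omega')$, put $\partial\varphi(z)=\varphi(\omega)-\varphi(\omega')$. Let $\Phi$ be the set of all $\varphi$ such that
\begin{align}
\varphi(\alpha)=0,\qquad\varphi(\omega^v)&=\varphi(\omega)+v &&\text{for all }\omega\in\Omega,\ v\in V,\label{e:a1}\\
\partial\varphi(z^g)&=\partial\varphi(z)^g &&\text{for all }z\in\Omega^2,\ g\in G.\label{e:a2}
\end{align}
The map $\varphi$ defined by $\pi(\omega)=\sigma^{\varphi(\omega)}$ belongs to $\Phi$ and has the same fibers as~$\pi$. So the next lemma completes the proof of Proposition~\ref{p:key}, and with it the proof of Theorem~\ref{t:main}.

\begin{lemma}\label{l:affine}
The set $\Phi$ has at most $n^2$ elements and can be listed in polynomial time.
\end{lemma}
\begin{proof}
For $\varphi\in\Phi$, put $d(g)=\varphi(\alpha^g)$. Condition \eqref{e:a2} for $z=(\alpha^g,\alpha)$ gives $d(gh)=d(g)^h+d(h)$, so $d\colon G\to V$ is a derivation. It determines $\varphi$, and by \eqref{e:a1} it is the identity on~$V$. Since $G=G_\sigma V$, the map $\varphi$ is determined by the restriction of $d$ to $G_\sigma$. By Proposition~\ref{p:cfsg}(iii),
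\[
|\Phi|\leq|Z^1(G_\sigma,V)|\leq|V|\,|H^1(G_\sigma,V)|\leq|V|^2\leq n^2.
\]

We know no generators of $G$, so condition \eqref{e:a2} has to be expressed in terms of orbits. For $z\in\Omega^2$, let $V_z$ be the subspace of vectors fixed by $G_z$. A vector $v$ lies in $V_z$ exactly when the orbit of $(z,v)$ contains no other pair with first entry~$z$. For $z,z'$ in the same orbit, put
\[
W(z,z')=\{(v,v')\in V_z\times V\mid (z,v)\text{ and }(z',v')\text{ lie in the same orbit}\}.
\]
These sets can be computed. If $g$ is any element with $z^g=z'$, then $W(z,z')$ is the graph of the restriction of $g$ to $V_z$. In particular, it is a subspace of $V\oplus V$. Condition \eqref{e:a2} implies that $\partial\varphi(z)\in V_z$, and it is therefore equivalent to
\begin{equation}\label{e:a3}
(\partial\varphi(z),\partial\varphi(z'))\in W(z,z')\qquad\text{for all $z,z'$ in the same orbit}.
\end{equation}
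Now \eqref{e:a1} and \eqref{e:a3} form an explicit system of linear equations over $\F_p$ of polynomial size. Solve it, and list the solutions if there are at most $n^2$ of them.
\end{proof}

\section{Proof of Theorem~\ref{t:fields}}\label{s:fields}

We may assume that $F=\Q(\alpha)$, where $\alpha$ is an algebraic integer with minimal polynomial $f$ of degree~$n$. Let $\Omega$ be the set of complex roots of $f$, and let $G\leq\sym(\Omega)$ be its Galois group.

Polynomials over $\Q$ and over number fields can be factored in polynomial time; see \cite{LLL} and \cite[Section~2.9]{Le}. The roots of an integer polynomial can be approximated to any polynomial number of bits in polynomial time \cite{Sch}, and polynomially many bits separate distinct roots \cite{Ma}. We represent the points of $\Omega$ by such approximations.

First we compute the orbits on $\Omega^{10}$ by the method of linear resolvents \cite{SM}. For a positive integer $N$ and a tuple $t=(t_1,\dots,t_{10})\in\Omega^{10}$, put
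\[
\ell_N(t)=\sum_{i=1}^{10}N^{i-1}t_i,\qquad R_N(x)=\prod_{t\in\Omega^{10}}\bigl(x-\ell_N(t)\bigr)\in\Z[x].
\]
Two distinct tuples have the same value of $\ell_N$ for at most nine values of~$N$. Hence $R_N$ is squarefree for some $N\leq9n^{20}+1$. The polynomials $R_N$ in this range have polynomial size and can be computed by numerical approximation and rounding, so we can find a squarefree one and factor it. Two tuples lie in the same orbit of $G$ if and only if their values of $\ell_N$ are roots of the same irreducible factor. This is decided numerically in polynomial time.

Let $K=\Q(h(\alpha))$ with $h\in\Q[x]$, and compute the block
\[
B_K=\{\omega\in\Omega\mid h(\omega)=h(\alpha)\}.
\]
Its stabilizer $G_K$ is the Galois group over $K$, and it is transitive on~$B_K$. An element of $G$ that maps one point of $B_K$ into $B_K$ lies in $G_K$. Thus the orbits of $G_K$ on $(B_K)^{10}$ are the nonempty intersections of the orbits of $G$ with this set. By Theorem~\ref{t:main}, we can list the classes $B$ containing $\alpha$ of all maximal congruences of $G_K$ on~$B_K$.

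By the Galois correspondence, the required fields are the fixed fields of the stabilizers of these sets~$B$. The fixed field belonging to $B$ is generated by the coefficients of $\prod_{\omega\in B}(x-\omega)$. This polynomial is the product of those irreducible factors of $f$ over $F$ whose roots lie in~$B$, so it too can be computed in polynomial time.\qed

\section{Concluding remarks}\label{s:end}

\subsection{}
The restriction to a block used in Section~\ref{s:fields} can be repeated. If $[E:K]$ is a product of $r$ primes, counted with multiplicity, then an unrefinable chain of fields from $K$ to $E$ has at most $r$ steps. At each step, Theorem~\ref{t:main} gives $n^{O(1)}$ candidates for the next block. This proves the following.

\begin{corollary}\label{c:degree}
Let $K\subseteq F$ be number fields with $[F:\Q]=n$, and let $m$ be a product of $r$ primes. All intermediate fields of degree $m$ over $K$ can be listed in time $n^{O(r)}$ times a polynomial in the size of the input.
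\end{corollary}

For unrestricted $m$ the list can be superpolynomially long, as in example~(i). We do not know whether the existence of a subfield of given degree can be decided in polynomial time.

\subsection{}
In their study of idempotent-generated semigroups, Ara\'ujo and Cameron \cite{AC} say that a transitive group $G\leq\sym(\Omega)$ has the \emph{road closure property} if the graph $(\Omega,O\setminus B)$ is connected for every orbit $O$ of $G$ on $2$-subsets and every proper block $B$ of $G$ on~$O$. It suffices to check the maximal blocks. By Corollary~\ref{c:groups}, the property can therefore be tested in polynomial time from generators of~$G$.

\subsection{}
We have not tried to reduce the exponent in the running time, and the algorithm as it stands is not practical. The constant $10$ is unlikely to be optimal either. The orbits on pairs already determine all congruences, and it is natural to ask whether Theorem~\ref{t:main} holds with $2$ in place of~$10$. Equivalently, can all primitive quotients of a schurian association scheme be listed in polynomial time? Proposition~\ref{p:faithful} needs only the orbits on pairs, but the three procedures of Section~\ref{s:proof} use longer tuples.

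\begin{thebibliography}{99}

\bibitem{AC} J.~Ara\'ujo and P.~J.~Cameron, \emph{Primitive groups, road closures, and idempotent generation}, arXiv preprint (2016).

\bibitem{AG} M.~Aschbacher and R.~Guralnick, \emph{Some applications of the first cohomology group}, J. Algebra \textbf{90} (1984), 446--460.

\bibitem{At} M.~D.~Atkinson, \emph{An algorithm for finding the blocks of a permutation group}, Math. Comp. \textbf{29} (1975), 911--913.

\bibitem{BL} L.~Babai and E.~M.~Luks, \emph{Canonical labeling of graphs}, Proc. 15th ACM STOC (1983), 171--183.

\bibitem{BLS} T.~C.~Burness, M.~W.~Liebeck, and A.~Shalev, \emph{Generation and random generation: from simple groups to maximal subgroups}, Adv. Math. \textbf{248} (2013), 59--95.

\bibitem{CH} J.~Cannon and D.~F.~Holt, \emph{Computing maximal subgroups of finite groups}, J. Symbolic Comput. \textbf{37} (2004), 589--609.

\bibitem{CNW} F.~Celler, J.~Neub\"user, and C.~R.~B.~Wright, \emph{Some remarks on the computation of complements and normalizers in soluble groups}, Acta Appl. Math. \textbf{21} (1990), 57--76.

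\bibitem{DL} F.~Dalla Volta and A.~Lucchini, \emph{Generation of almost simple groups}, J. Algebra \textbf{178} (1995), 194--223.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation groups}, Springer, New York, 1996.

\bibitem{EK} A.-S.~Elsenhans and J.~Kl\"uners, \emph{Computing subfields of number fields and applications to Galois group computations}, J. Symbolic Comput. \textbf{93} (2019), 1--20.

\bibitem{FR} K.~Friedl and L.~R\'onyai, \emph{Polynomial time solutions of some problems in computational algebra}, Proc. 17th ACM STOC (1985), 153--162.

\bibitem{Ha} A.~Hanaki, \emph{Characters of association schemes and normal closed subsets}, Graphs Combin. \textbf{19} (2003), 363--369.

\bibitem{HKN} M.~van Hoeij, J.~Kl\"uners, and A.~Novocin, \emph{Generating subfields}, J. Symbolic Comput. \textbf{52} (2013), 17--34.

\bibitem{KL} W.~M.~Kantor and E.~M.~Luks, \emph{Computing in quotient groups}, Proc. 22nd ACM STOC (1990), 524--534.

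\bibitem{LM} S.~Landau and G.~L.~Miller, \emph{Solvability by radicals is in polynomial time}, J. Comput. System Sci. \textbf{30} (1985), 179--208.

\bibitem{LLL} A.~K.~Lenstra, H.~W.~Lenstra, Jr., and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

\bibitem{Le} H.~W.~Lenstra, Jr., \emph{Algorithms in algebraic number theory}, Bull. Amer. Math. Soc. \textbf{26} (1992), 211--244.

\bibitem{LPS} M.~W.~Liebeck, L.~Pyber, and A.~Shalev, \emph{On a conjecture of G.~E.~Wall}, J. Algebra \textbf{317} (2007), 184--197.

\bibitem{LMS} A.~Lucchini, M.~Moscatiello, and P.~Spiga, \emph{A polynomial bound for the number of maximal systems of imprimitivity of a finite transitive permutation group}, Forum Math. \textbf{32} (2020), 713--721.

\bibitem{Ma} K.~Mahler, \emph{An inequality for the discriminant of a polynomial}, Michigan Math. J. \textbf{11} (1964), 257--262.

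\bibitem{PSV} I.~Ponomarenko, S.~V.~Skresanov, and A.~V.~Vasil'ev, \emph{Closures of permutation groups with restricted nonabelian composition factors}, arXiv preprint (2024).

\bibitem{Sch} A.~Sch\"onhage, \emph{The fundamental theorem of algebra in terms of computational complexity}, technical report, Universit\"at T\"ubingen, 1982.

\bibitem{Sc} L.~L.~Scott, \emph{Representations in characteristic $p$}, Proc. Sympos. Pure Math. \textbf{37} (1980), 319--331.

\bibitem{SM} L.~Soicher and J.~McKay, \emph{Computing Galois groups over the rationals}, J. Number Theory \textbf{20} (1985), 273--281.

\bibitem{SH} J.~Szutkoski and M.~van Hoeij, \emph{The complexity of computing all subfields of an algebraic number field}, J. Symbolic Comput. \textbf{93} (2019), 161--182.

\bibitem{Wi} H.~Wielandt, \emph{Permutation groups through invariant relations and invariant functions}, lecture notes, The Ohio State University, 1969.

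\end{thebibliography}

\end{document}
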